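\documentclass[onecolumn,notitlepage,amsmath,amssymb,pra]{revtex4-1}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Optimal probing of nonclassicality under spontaneous decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest violation of the $n$-time Leggett-Garg inequality that a spontaneously decaying qubit can show, maximized over all initial qubit states and all fixed measurement axes. The solution holds for arbitrary measurement times and for any vacuum reservoir with integrable spectral density. It rests on exact two-time correlation functions that include the two-excitation sector, which an earlier treatment omitted. We prove that there is no damping threshold. Every reservoir without a bound state allows $C_3>1.0336$, against the classical limit $1$, and this universal constant cannot be raised to $1.038$. In the Markov limit the three- and four-time inequalities can be violated at every decay rate, waiting time and measurement interval. A bound state of nonzero energy, however small its weight, sustains a finite violation at arbitrarily long intervals.
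\end{abstract}

\maketitle

\section{Introduction}

Leggett-Garg inequalities (LGIs) constrain the correlations between measurements made on one system at different times \cite{LG,Review}. They follow from two classical premises: the measured quantity always has a definite value, and this value can be read without affecting what happens later. Quantum systems violate them, as observed in superconducting circuits \cite{Palacios} and on many other platforms \cite{Review}. Because an environment tends to weaken the violation, LGIs are widely used to locate the point at which an open system ceases to behave nonclassically.

Several such boundaries are known for Markovian qubits. Emary \cite{Emary} maximized the three-time Leggett-Garg function over independent measurement axes and obtained thresholds for unital channels. For two successive non-unital channels he took a maximally mixed input and found that a threshold exists for some classes of channels but not for others. He left strongly coupled environments open. Friedenberger and Lutz \cite{FL} found that, for a damped qubit measured along $\sigma_x$, violations stop after the coherence half-life. Jalal {\it et al.} \cite{Jalal} recently obtained a largest measurement interval for a Lindblad model with a maximally mixed input, and Chanda {\it et al.} \cite{Chanda} optimized the violation under an energy constraint. Beyond the Markov limit, LGIs have been evaluated for particular dephasing and Jaynes-Cummings-type models \cite{ChenAli,Ban,Naikoo,Gholipour}. The work closest to ours is that of Ali and Chen \cite{AliChen} on spontaneous decay. They evaluated the four-time LGI for $\sigma_x$ and a Lorentzian reservoir, and concluded that the violation disappears at strong coupling and after a long waiting time. Their correlation function, however, leaves out the process in which the first measurement re-excites a qubit that has already emitted.

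Here we solve the spontaneous decay problem for a general reservoir, initial qubit state and measurement axis. We first derive the complete correlation function, Eq.~(\ref{Cji}). We then obtain the exact maximal violation, Eq.~(\ref{max}), and deduce lower bounds that do not depend on the reservoir, Eqs.~(\ref{univ}) and (\ref{univ2}). We also show when the violation survives at long intervals. Finally we treat the Lorentzian reservoir and its Markov limit, show that Eq.~(\ref{univ}) is nearly optimal, and describe an experimental test.

\section{The model and its exact correlation functions}

With $\hbar=1$, the qubit and the reservoir are governed by
\begin{equation}
H=\omega_0\sigma_+\sigma_-+\sum_k\omega_kb_k^\dagger b_k+\sum_k\big(g_k\sigma_+b_k+g_k^*\sigma_-b_k^\dagger\big).
\label{H}
\end{equation}
The spectral density $J(\omega)=\sum_k|g_k|^2\delta(\omega-\omega_k)$ may be any positive measure with $G^2=\int J(\omega)\,d\omega<\infty$. The excitation number $N$ is conserved, and the interaction is bounded in each sector of fixed $N$. At $t=0$ the reservoir is in its vacuum. The qubit is in an arbitrary state $\rho$, with population $p=\bra1\rho\ket1$ and coherence $z=\bra1\rho\ket0$, so that $|z|^2\le p(1-p)$.

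Write $\ket{\rm vac}=\ket0_S\ket0_E$, $\ket e=\ket1_S\ket0_E$ and $\ket{e_t}=e^{-iHt}\ket e$. All our results are expressed through the survival amplitude
\begin{equation}
u(t)=\langle e|e_t\rangle=\int e^{-iEt}d\mu(E),\qquad
\dot u(t)=-i\omega_0u(t)-\int_0^t\! ds\int\! d\omega\,J(\omega)e^{-i\omega(t-s)}u(s).
\label{u}
\end{equation}
The energy distribution $\mu$ is a probability measure with second moment $\omega_0^2+G^2$. Hence $u$ is twice continuously differentiable, $|u|\le1$ and $u(-t)=u^*(t)$. By a {\it bound state} of energy $E$ and weight $Z$ we mean an atom $\mu(\{E\})=Z>0$. We denote the time mean $\lim_{T\to\infty}T^{-1}\int_0^T$ by a bar. Wiener's theorem \cite{Katznelson}, which holds for any finite measure, states that
\begin{equation}
\overline{u}=\mu(\{0\}),\qquad \overline{|u|^2}=\sum_E\mu(\{E\})^2 .
\label{Wiener}
\end{equation}

The only correlation function we need that involves the sector $N=2$ is
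\begin{equation}
F(t,\tau)=\bra e\sigma_-(t+\tau)\sigma_+(t)\ket e=\bra{e_{t+\tau}}\sigma_-\ket{\psi(\tau)},\qquad
\ket{\psi(\tau)}=e^{-iH\tau}\sigma_+\ket{e_t},
\end{equation}
with $t,\tau\ge0$. We compute it by a time-domain version of the hard-core boson method of few-photon scattering theory \cite{Shi,Trivedi}. Let $H_b$ be the quadratic Hamiltonian obtained from Eq.~(\ref{H}) by replacing $\sigma_-$ with a boson operator $a$. It agrees with $H$ for $N\le1$. Let $a_r^\dagger$ create the one-particle state $\ket{e_r}$, and put $\ket{r,s}=a_r^\dagger a_s^\dagger\ket{\rm vac}$. Then
\begin{equation}
e^{-iH_b\tau}\ket{r,s}=\ket{r+\tau,s+\tau},\qquad
\langle r',s'|r,s\rangle=u(r-r')u(s-s')+u(r-s')u(s-r').
\label{overlap}
\end{equation}

The physical $N=2$ sector is the orthogonal complement of the doubly occupied state $\ket{0,0}$, whose squared norm is $2$. With $\Pi=1-\frac12\ket{0,0}\bra{0,0}$, the Hamiltonian there is $\Pi H_b\Pi$, and
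\begin{equation}
\sigma_+\ket{e_t}=\Pi\ket{0,t}=\ket{0,t}-u(t)\ket{0,0}.
\end{equation}
Moreover $H_b\ket{0,0}=2\omega_0\ket{0,0}+2\ket\chi$, where $\ket\chi=\sum_kg_k^*a^\dagger b_k^\dagger\ket{\rm vac}$ has norm $G$. On physical states $H$ therefore acts as $H_b-\ket{0,0}\bra\chi$. Duhamel's formula for this bounded perturbation gives
\begin{equation}
\ket{\psi(\tau)}=\ket{\tau,t+\tau}-u(t)\ket{\tau,\tau}-\int_0^\tau w_t(s)\ket{\tau-s,\tau-s}\,ds,
\label{Duhamel}
\end{equation}
where $w_t(s)=-i\langle\chi|\psi(s)\rangle$ obeys $|w_t(s)|\le G$. By Eq.~(\ref{overlap}), the constraint $\langle0,0|\psi(\tau)\rangle=0$ becomes
\begin{equation}
\int_0^\tau u(\tau-s)^2\,w_t(s)\,ds=u(\tau)D(t,\tau),\qquad D(t,\tau)=u(t+\tau)-u(t)u(\tau).
\label{Volterra}
\end{equation}
Since $u(0)=1$, differentiation in $\tau$ turns this into a Volterra equation of the second kind with a continuous kernel. It therefore fixes $w_t$ uniquely. Taking the overlap of Eq.~(\ref{Duhamel}) with $\bra{0,t+\tau}$, we find
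\begin{align}
F(t,\tau)&=u(\tau)-u^*(t)u(t+\tau)+2M(t,\tau),\label{F}\\
M(t,\tau)&=u^*(t)D(t,\tau)-\int_0^\tau u(\tau-s)u^*(t+s)w_t(s)\,ds .\label{M}
\end{align}
The memory term $M$ vanishes at $t=0$, because $D(0,\tau)=0$. In general
\begin{equation}
|M(t,\tau)|\le|u(t)D(t,\tau)|+G\int_0^\tau|u(\tau-s)u(t+s)|\,ds .
\label{Mbound}
\end{equation}

Two successive projective measurements of a qubit observable $O$ with eigenvalues $\pm1$ have the correlation $C_{ji}=\re\langle O(t_j)O(t_i)\rangle$ \cite{Fritz}. The sign of $O$ is irrelevant, and the symmetry $e^{i\varphi N}$ moves its azimuth into the phase of $z$. It is thus enough to consider
\begin{equation}
O=\sigma_z\cos\theta+\sigma_x\sin\theta,\qquad \sigma_z=2\hat n-1,\quad \hat n=\sigma_+\sigma_-,\quad 0\le\theta\le\pi/2 .
\end{equation}
For $t_j\ge t_i$, abbreviate $u_j=u(t_j)$, $u_{ji}=u(t_j-t_i)$ and $M_{ji}=M(t_i,t_j-t_i)$. If $\ket\Psi=\alpha_0\ket{\rm vac}+\alpha_1\ket e$, then $\hat n(t)\ket\Psi=\alpha_1u(t)\ket{e_{-t}}$, and the $N=1$ part of $\sigma_x(t)\ket\Psi$ is $\alpha_0\ket{e_{-t}}$. By linearity in $\rho$,
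\begin{gather}
\langle\hat n(t_j)\rangle=p|u_j|^2,\qquad \langle\sigma_x(t_j)\rangle=2\re(zu_j),\qquad
\langle\hat n(t_j)\hat n(t_i)\rangle=p\,u_j^*u_{ji}u_i,\nonumber\\
\langle\sigma_x(t_j)\hat n(t_i)\rangle=z\,u_{ji}u_i,\qquad
\langle\sigma_x(t_i)\hat n(t_j)\rangle=z\,u_{ji}^*u_j,\\
\langle\sigma_x(t_j)\sigma_x(t_i)\rangle=(1-p)u_{ji}+p\big[u_j^*u_i+F(t_i,t_j-t_i)\big].\nonumber
\end{gather}
Adding the contributions gives the exact correlation function for every reservoir, state and axis:
\begin{equation}
C_{ji}=(1+pA_{ji})\cos^2\theta+\re(u_{ji}+2pM_{ji})\sin^2\theta-\re(zB_{ji})\sin2\theta,
\label{Cji}
\end{equation}
where
\begin{equation}
A_{ji}=4\re(u_j^*u_{ji}u_i)-2|u_i|^2-2|u_j|^2,\qquad
B_{ji}=u_i+u_j-u_{ji}u_i-u_{ji}^*u_j .
\label{AB}
\end{equation}

The term $F$ is absent from Ref.~\cite{AliChen}. For an initially excited qubit, the formula given there yields $\langle\sigma_x(t)^2\rangle=|u(t)|^2$, although $\sigma_x^2=1$. The missing weight is $F(t,0)=1-|u(t)|^2$, the probability that emission has already occurred.

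\section{Probing nonclassicality with optimal states and observables}

For $n\ge3$ times $0\le t_1<\dots<t_n$ and any quantity $f_{ji}$, put $\mathcal L[f_{ji}]=\sum_{j=1}^{n-1}f_{j+1,j}-f_{n1}$. The $n$-time LGI reads $C_n=\mathcal L[C_{ji}]\le n-2$ \cite{Review}. We use the same observable at all times. Define
\begin{equation}
A=\mathcal L[A_{ji}],\quad B=\mathcal L[B_{ji}],\quad X=\re\mathcal L[u_{ji}]-(n-2),\quad Y=X+2\re\mathcal L[M_{ji}].
\end{equation}
Equation~(\ref{Cji}) then gives
\begin{equation}
C_n-(n-2)=pA\cos^2\theta+\big[(1-p)X+pY\big]\sin^2\theta-\re(zB)\sin2\theta .
\label{Cn}
\end{equation}
Let $V_n$ be the maximum of Eq.~(\ref{Cn}) over $\rho$ and $\theta$. The four choices $p\in\{0,1\}$, $\theta\in\{0,\pi/2\}$ show that $V_n\ge v_0=\max\{0,A,X,Y\}$.

The best coherence satisfies $zB=-\sqrt{p(1-p)}\,|B|$. Set $x=\sqrt{p/(1-p)}$ and $y=\tan\theta$, and multiply by $(1+x^2)(1+y^2)/(xy)$. A number $v\ge v_0$ is then an upper bound for Eq.~(\ref{Cn}) exactly when
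\begin{equation}
\frac{v}{xy}+(v-Y)\,xy+(v-A)\frac xy+(v-X)\frac yx\ge2|B|\qquad\text{for all }x,y>0 .
\end{equation}
The variables $xy$ and $x/y$ are independent, so the infimum over each pair of terms can be taken separately. The same elementary step underlies positivity criteria for X-shaped entanglement witnesses \cite{HanKye}. We conclude that {\it for every reservoir and all measurement times, the maximal violation is}
\begin{equation}
V_n=\min\Big\{v\ge v_0:\ \sqrt{v(v-Y)}+\sqrt{(v-A)(v-X)}\ge|B|\Big\}.
\label{max}
\end{equation}
{\it In particular, the LGI can be violated if and only if}
\begin{equation}
\max\{A,X,Y\}>0\qquad\text{\it or}\qquad |B|^2>AX .
\label{crit}
\end{equation}
When $V_n>v_0$, the condition in Eq.~(\ref{max}) holds with equality and reduces to a quadratic equation. The optimal settings then obey $(xy)^2=V_n/(V_n-Y)$ and $(x/y)^2=(V_n-X)/(V_n-A)$. A case we shall meet repeatedly is
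\begin{equation}
A=0,\quad Y=X:\qquad V_n=\tfrac12\Big(X+\sqrt{X^2+|B|^2}\Big),\quad\text{attained at }p=\tfrac12 .
\label{simple}
\end{equation}
Here any nonzero $B$ produces a violation. Tilting the axis slightly away from $\sigma_z$ gains at first order in $\theta$ and loses only at second order. A test that uses $\sigma_x$, $\sigma_z$ or an incoherent initial state does not see $B$.

We now show that a violation of fixed size is always available. Suppose first that there is no bound state, so that $\overline{|u|}=0$ by Eq.~(\ref{Wiener}). We will average over the last measurement time, and for this we need the mean of $M$. It follows from van der Corput's averaging argument.

The vectors $\ket{\Phi_t}=\sigma_+(t)\ket e$ have norm at most $1$ and overlaps $\langle\Phi_{t+\tau}|\Phi_t\rangle=F(t,\tau)$. By Eqs.~(\ref{F}) and (\ref{Mbound}), the mean of $F(t,\tau)$ over $t$, at fixed $\tau$, is $u(\tau)$. Replacing $\Phi_t$ by its average over $[t,t+S]$ changes $T^{-1}\int_0^T\Phi_t\,dt$ by at most $2S/T$ in norm. Convexity and dominated convergence therefore give, for every $S>0$,
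\begin{equation}
\limsup_{T\to\infty}\Big\|\frac1T\int_0^T\!\Phi_t\,dt\Big\|^2
\le\lim_{T\to\infty}\frac1T\int_0^T\Big\|\frac1S\int_0^S\!\Phi_{t+s}\,ds\Big\|^2dt
=\frac1{S^2}\int_0^S\!\!\int_0^S u(s-s')\,ds\,ds' .
\end{equation}
The right side tends to $\mu(\{0\})=0$ as $S\to\infty$, so $\overline\Phi=0$. Consequently, at fixed $t$, the mean of $F(t,\tau)$ over $\tau$ vanishes. By Eq.~(\ref{F}) the same holds for $M(t,\tau)$.

Take $t_1=0$, and use continuity to choose $t_2$ with $|u_2|=2/3$. Then $M_{21}=M_{31}=0$. On averaging over $t_3>t_2$, the term $M_{32}$ and every term containing $u_3$ or $u_{32}$ drop out, leaving
\begin{equation}
\overline A=0,\qquad \overline X=\overline Y=\re u_2-1,\qquad \overline B=u_2(1-u_2^*).
\end{equation}
Here $\overline X\le-1/3$ and $|\overline B|\ge\frac23|\overline X|$. Equation~(\ref{Cn}) is linear in the four coefficients. By Eq.~(\ref{simple}), one fixed state and axis therefore give a mean violation of at least $\frac16(\sqrt{1+4/9}-1)$. A supremum is no smaller than a mean. Hence {\it every reservoir without a bound state, at any coupling strength and any qubit frequency, satisfies}
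\begin{equation}
\sup_{t_1<t_2<t_3}V_3\ \ge\ \frac{\sqrt{13}-3}{18}\ >\ 0.0336 .
\label{univ}
\end{equation}

To include bound states we need an estimate that does not involve $M$. For $n=3$ put $\xi_j=u_j-u_2$. Expanding and using Eq.~(\ref{AB}) gives
\begin{equation}
4\re(\xi_j^*u_{ji}\xi_i)-2|\xi_i|^2-2|\xi_j|^2=A_{ji}+4\re(u_2^*B_{ji})+4|u_2|^2(\re u_{ji}-1).
\end{equation}
Applying $\mathcal L$ and using $\xi_2=0$, we obtain
\begin{equation}
A+4\re(u_2^*B)+4|u_2|^2X=4\ell,\qquad \ell=\re\big[(u_3-u_2)^*\,u_{31}\,(u_2-u_1)\big].
\label{ell}
\end{equation}
We bound $|B|$ by Eq.~(\ref{max}) and use
$4|u_2|\sqrt{(V_3-A)(V_3-X)}\le(V_3-A)+4|u_2|^2(V_3-X)$.
We also have $Y\ge-4$, because $|C_{ji}|\le1$, and $V_3\le\frac12$, because $2C_3=3-\langle[O(t_1)-O(t_2)+O(t_3)]^2\rangle$. The result is
\begin{equation}
\ell\ \le\ \tfrac54V_3+|u_2|\sqrt{V_3(V_3+4)}\ \le\ \sqrt{10V_3}.
\label{ellV}
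\end{equation}

Assume now only that $\mu(\{0\})<1/2$. By Eq.~(\ref{Wiener}) there is a first time at which $\re u=1/2$. Up to that time $|u|\ge1/2$, and the curve $\zeta(t)=1/u(t)-1$ runs continuously from $0$ to the unit circle. For $t_1=0$, Eq.~(\ref{ell}) reads
\begin{equation}
\ell=|u_2u_3|^2\re\big[(\zeta_3-\zeta_2)^*\zeta_2\big],\qquad \zeta_j=\zeta(t_j).
\end{equation}
Consider the first times at which $|\zeta|=\frac12+\frac k{160}$, for $k=0,\dots,80$. They increase with $k$. At two of them, say $t_2<t_3$, the phases of $\zeta$ differ by an angle $\varphi\le2\pi/81$. For this pair
\begin{equation}
\ell=|u_2u_3|^2|\zeta_2|\big(|\zeta_3|\cos\varphi-|\zeta_2|\big)\ge\frac1{32}\Big(\frac1{160}-\frac{2\pi^2}{81^2}\Big)>10^{-4}.
\end{equation}
By Eq.~(\ref{ellV}), {\it every reservoir with $\mu(\{0\})<1/2$, with any number of bound states, satisfies}
\begin{equation}
\sup_{t_1<t_2<t_3}V_3>10^{-9}.
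\label{univ2}
\end{equation}
This constant is crude; its point is that it does not depend on the reservoir. The hypothesis can fail only under the fine tuning $\omega_0=\int d\omega\,J(\omega)/\omega$, which is the eigenvalue equation at $E=0$. Some hypothesis is necessary, since nothing evolves when $\omega_0=0$ and $J=0$.

Next we ask whether a finite violation survives at long intervals, for equal spacings $t_j=t_1+(j-1)\tau$. Suppose the excited state has a finite lifetime, $\int_0^\infty|u|^2dt<\infty$. Then $u\to0$, because $u$ is uniformly continuous. The integral in Eq.~(\ref{Mbound}) is at most $\int_0^{t+\tau}|u(s)u(t+\tau-s)|\,ds$, and a convolution of two square-integrable functions vanishes at infinity. As $\tau\to\infty$ we thus have $A,B\to0$ and $X,Y\to-(n-2)$, uniformly in $t_1$. Equation~(\ref{Cn}) gives $V_n\to0$.

Suppose instead that there is a bound state with $E\ne0$, as can happen near a photonic band edge \cite{JohnQuang}. Write $u=u_p+u_c$, where $u_p$ comes from the atoms of $\mu$. The function $u_p$ is continuously differentiable and not constant, so $\dot u_p(s_0)\neq0$ for some $s_0$. Let $\ell_p$ be the value of $\ell$ computed from $u_p$ at the times $s_0-\epsilon$, $s_0$, $s_0+\epsilon$. Then
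\begin{equation}
\ell_p=\epsilon^2|\dot u_p(s_0)|^2u_p(0)+o(\epsilon^2),
\end{equation}
and we fix $\epsilon>0$ with $\ell_p>0$.

Now take $t_1=T+s_0-\epsilon$ and $\tau=T+\epsilon$. The function $u_p$ is almost periodic and uniformly continuous. For any tolerance, the shifts $T$ that reproduce it uniformly within that tolerance therefore have positive lower density \cite{Katznelson}. By Wiener's theorem, the shifts for which $|u_c|$ exceeds the tolerance at $t_1$, $t_2$, $t_3$ or $2\tau$ have density zero. Hence $\ell\to\ell_p$ along some sequence $T\to\infty$, and Eq.~(\ref{ellV}) applies.

For a single bound state, $u_p=Ze^{-iEt}$ and $\ell_p=2Z^3\cos E\epsilon\,(1-\cos E\epsilon)$. Choosing $|E|\epsilon=\pi/3$ gives $\ell\to Z^3/2$ and $|u_2|\to Z$. If $V_3$ stayed below $Z^4/25$, the middle expression in Eq.~(\ref{ellV}) would eventually be below $0.46Z^3$, a contradiction. We have shown that
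\begin{equation}
\begin{aligned}
&\text{\it finite lifetime:}&&\lim_{\tau\to\infty}\ \sup_{t_1}V_n=0,\\
&\text{\it at least one bound state with }E\ne0\text{:}&&\limsup_{t_1,\tau\to\infty}V_3>0,\\
&\text{\it exactly one bound state, with }E\ne0\text{:}\quad&&\limsup_{t_1,\tau\to\infty}V_3\ge Z^4/25 .
\end{aligned}
\label{persist}
\end{equation}
For comparison, when $u_c\to0$, measuring $\sigma_x$ on an initially unexcited qubit gives $C_3\simeq Z(2\cos E\tau-\cos2E\tau)$ at long intervals. That test needs $Z>2/3$ for a persistent violation, whereas Eq.~(\ref{persist}) needs only $Z>0$.

\section{Lorentzian reservoir, physical realization and discussion}

The reservoir used in Ref.~\cite{AliChen} has
\begin{equation}
J(\omega)=\frac1{2\pi}\frac{\gamma\lambda^2}{(\omega_0-\omega-\Delta)^2+\lambda^2},\qquad G^2=\frac{\gamma\lambda}2 .
\end{equation}
Put $\kappa=\lambda-i\Delta$ and $u(t)=e^{-i\omega_0t}c(t)$. Equation~(\ref{u}) becomes $\ddot c+\kappa\dot c+G^2c=0$ with $c(0)=1$ and $\dot c(0)=0$. Its solution is
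\begin{equation}
c(t)\equiv c_\gamma(t)=e^{-\kappa t/2}\Big(\cosh\frac{dt}2+\frac\kappa d\sinh\frac{dt}2\Big),\qquad d=\sqrt{\kappa^2-2\gamma\lambda},
\end{equation}
with Laplace transform $\hat c_\gamma(\nu)=[\nu+G^2/(\nu+\kappa)]^{-1}$. Uniqueness for the differential equation gives the addition law
\begin{equation}
c(t+\tau)=c(t)c(\tau)-\beta(t)\beta(\tau),\qquad \beta=-\dot c/G .
\label{add}
\end{equation}

To solve Eq.~(\ref{Volterra}), write $w_t(s)=e^{-i\omega_0(t+2s)}\dot c(t)f(s)$ and set $y_1=c^2$, $y_2=c\dot c$, $y_3=\dot c^2$. The equation is satisfied if $\hat y_1\hat f=-\hat y_2/G^2$. We have $\dot y_2=y_3-\kappa y_2-G^2y_1$ and $\dot y_3=-2\kappa y_3-2G^2y_2$, with $y_2(0)=y_3(0)=0$. It follows that $\hat f(\nu)=[\nu+\kappa+2G^2/(\nu+2\kappa)]^{-1}=\hat c_{2\gamma}(\nu+\kappa)$, that is,
\begin{equation}
w_t(s)=e^{-i\omega_0(t+2s)}\,\dot c_\gamma(t)\,e^{-\kappa s}\,c_{2\gamma}(s).
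\label{w}
\end{equation}
Thus Eq.~(\ref{M}) is an elementary integral. The doubled coupling is the second rung of the Jaynes-Cummings ladder, as expected from the pseudomode picture \cite{Garraway}. Equation~(\ref{u}) gives $|\dot c|\le\gamma/2$. Both $|D|$ and $\int_0^\infty|w_t|\,ds$ are therefore at most $\gamma/(2\lambda)$, and
\begin{equation}
|M(t,\tau)|\le\gamma/\lambda .
\label{Msmall}
\end{equation}

We can now revisit the conclusions of Ref.~\cite{AliChen}. As $t_1\to\infty$ at fixed $\tau$, Eq.~(\ref{Mbound}) gives $M_{ji}\to0$. For $O=\sigma_x$ and every initial state, $C_{ji}\to\re u_{ji}$, so that
\begin{equation}
\lim_{t_1\to\infty}C_n=n-2+\tfrac12(n-1)(n-2)(\omega_0^2+G^2)\tau^2+o(\tau^2).
\end{equation}
Neither waiting nor strong coupling removes the violation at short intervals, even for $\sigma_x$.

More is true in the resonant overdamped regime, $\Delta=0$ and $0<\gamma\le\lambda/2$. There $c$ is positive and decreasing, and $\beta(t)>0$ for $t>0$. For $n=3$, Eqs.~(\ref{AB}) and (\ref{add}) give
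\begin{align}
A&=4\big[c_2(c_{21}c_1-c_2)+c_3(c_{32}c_2-c_{31}c_1)\big]\nonumber\\
&=4\beta_{21}\big[\beta_1(c_2-c_3c_{32})+c_1c_3\beta_{32}\big]>0,
\end{align}
where the indices label times as they do for $u$. For larger $n$, $A$ is the sum of the three-time values at $(t_1,t_j,t_{j+1})$, $j=2,\dots,n-1$. By Eq.~(\ref{crit}), {\it in this regime the $n$-time LGI can be violated for every $n$ and every choice of distinct times.}

The Markov limit is $\lambda\to\infty$, which we take at $\Delta=0$. Then $u(t)\to e^{-(\gamma/2+i\omega_0)t}$ and, by Eq.~(\ref{Msmall}), $M\to0$, both uniformly for nonnegative times. This agrees with the validity of quantum regression for a flat spectrum \cite{Lonigro}. In the limit, $A_{ji}=2|u_j|^2-2|u_i|^2$ and $B_{ji}=u_i(1-|u_{ji}|^2)$. Hence $A=0$ and $Y=X$, so Eq.~(\ref{simple}) gives the maximal violation. For equal spacings, with $q=u(\tau)$ and $\eta=|q|^2=e^{-\gamma\tau}$,
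\begin{equation}
\begin{aligned}
n=3:&\quad X=-\re(1-q)^2,&&B=u_1(1-\eta)(q-\eta),\\
n=4:&\quad X=\re(3q-q^3)-2,\quad&&B=u_1(1-\eta)(q-\eta)(1+q+\eta).
\end{aligned}
\label{Markov}
\end{equation}
Since $\eta<|q|<1$, $B$ never vanishes. Therefore {\it under Markovian decay, $V_3>0$ and $V_4>0$ for all $\gamma>0$, $\omega_0$, $t_1\ge0$ and $\tau>0$.} At long intervals $V_3\simeq\frac14e^{-\gamma(t_1+\tau)}$. At zero temperature, the abrupt end of the violation found in Ref.~\cite{FL} is thus a consequence of measuring $\sigma_x$.

The violation can be sizeable well beyond that end point. Take $t_1=0$ and $\gamma\tau=\ln4$, so that $t_3-t_1$ is twice the coherence half-life. With $R=|1-q|\ge\frac12$ we have $|B|=3R/8$ and $X\ge-R^2$. Equation~(\ref{simple}) is increasing in $X$, so for every $\omega_0$
\begin{equation}
V_3\ge\frac{9/128}{1+\sqrt{1+9/(64R^2)}}\ge\frac1{32}.
\label{32}
\end{equation}

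The Markov limit also shows that Eq.~(\ref{univ}) is close to optimal. Set $\omega_0=0$, allow arbitrary times, and write $r=u_{21}$ and $s=u_{32}$. Then $X=-(1-r)(1-s)$ and $B=u_1r(1-r)(1-s^2)$. With $h=\sqrt{r(1+s)/2}$, the arithmetic-geometric mean inequality gives $(1-r)(1-s)/2\le(1-h)^2$. Hence
\begin{equation}
V_3\le(1-h)^2\big(\sqrt{1+4h^4}-1\big),\qquad 0\le h\le1 .
\end{equation}
The right side is smaller than a number $v>0$ if $4h^4(1-h)^4<2v(1-h)^2+v^2$. Split $2v(1-h)^2$ into seven equal parts and apply the same mean inequality to the resulting eight terms. It then suffices that
\begin{equation}
h^{32}(1-h)^{18}<2^{15}\,7^{-7}\,v^9 .
\end{equation}
The left side is largest at $h=16/25$, where it is below $6.5\times10^{-15}$. For $v=0.038$ the right side exceeds $6.5\times10^{-15}$. The coefficients in Eq.~(\ref{Cn}) converge uniformly in the measurement times as $\lambda/\gamma\to\infty$ and $\omega_0/\gamma\to0$, so the strict bound also holds for suitable Lorentzian reservoirs of finite width. These have no bound state, because $u\to0$. Taking the infimum over all $\omega_0$ and $J$ without a bound state, we arrive at
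\begin{equation}
0.0336<\ \inf_{\omega_0,J}\ \sup_{t_1<t_2<t_3}V_3\ <0.038 .
\label{bracket}
\end{equation}

These predictions can be tested with a superconducting qubit that decays into a line or a lossy resonator. Preparation and measurement axes are normally set by a local oscillator of frequency $\omega_L$, which replaces $H$ by $H-\omega_LN$. The parameter $\omega_0$ is then a detuning, and $\omega_0\ll\gamma$ is compatible with the rotating-wave form of Eq.~(\ref{H}). For Markovian decay at zero detuning, prepare the state $\sigma_x=-1$ and measure $O=(3\sigma_z+\sigma_x)/\sqrt{10}$, with $t_1=0$ and $\gamma\tau=\ln4$. Equation~(\ref{Cji}) predicts
\begin{equation}
C_{21}=\frac12,\qquad C_{32}=\frac{143}{160},\qquad C_{31}=\frac{29}{80},\qquad C_3=\frac{33}{32}.
\end{equation}
No drive acts between the measurements, so this violation is produced by the decay alone.

Dephasing and temperature can be included at the level of the Bloch equations with quantum regression. Let $\eta=e^{-\tau/T_1}$ and $q=e^{-\tau/T_2-i\omega_0\tau}$, and let $-m$ be the equilibrium value of $\sigma_z$. Two measurements separated by $\tau$ have
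$C_{ji}=\eta\cos^2\theta+\re q\,\sin^2\theta-m(1-\eta)\langle O(t_i)\rangle\cos\theta$. For $t_1=0$ this gives
\begin{equation}
C_3-1=-(1-m^2)(1-\eta)^2\cos^2\theta-\re(1-q)^2\sin^2\theta-m(1-\eta)\re[z(q-\eta)]\sin2\theta .
\end{equation}
For $|z|=1/2$ and the best phase, this quadratic form in $(\cos\theta,\sin\theta)$ takes positive values whenever $m^2|q-\eta|^2>4(1-m^2)\re(1-q)^2$. At zero temperature any amount of dephasing is therefore tolerated, provided $q\neq\eta$. Without pure dephasing, $|q-\eta|^2=\eta|1-q|^2$. A violation then exists at any damping rate if $m^2>4/5$, and so for thermal excited-state populations up to $5\%$.

\section{Conclusion}

We have derived the complete two-time correlation function of a qubit decaying into a general vacuum reservoir, and from it the exact maximum of the $n$-time Leggett-Garg function over initial states and fixed observables. Spontaneous decay sets no damping threshold for this test. Without a bound state, a violation larger than $0.0336$ is always available. With a bound state of nonzero energy, a finite violation recurs at arbitrarily long intervals. The exact results concern the rotating-wave Hamiltonian and ideal projective measurements. The precise value of the constant in Eq.~(\ref{bracket}) remains open, as does the best constant when bound states are allowed.

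\begin{thebibliography}{99}
\bibitem{LG} A. J. Leggett and A. Garg, Phys. Rev. Lett. {\bf 54}, 857 (1985).
\bibitem{Review} C. Emary, N. Lambert, and F. Nori, Rep. Prog. Phys. {\bf 77}, 016001 (2014).
\bibitem{Palacios} A. Palacios-Laloy {\it et al.}, Nat. Phys. {\bf 6}, 442 (2010).
\bibitem{Emary} C. Emary, Phys. Rev. A {\bf 87}, 032106 (2013); arXiv:1212.3865.
\bibitem{FL} A. Friedenberger and E. Lutz, Phys. Rev. A {\bf 95}, 022101 (2017); arXiv:1610.07626.
\bibitem{Jalal} A. Jalal, S. M. Fazeli, and M. M. Ettefaghi, arXiv:2606.15717.
\bibitem{Chanda} T. Chanda, T. Das, S. Mal, A. Sen De, and U. Sen, arXiv:1805.04665.
\bibitem{ChenAli} P.-W. Chen and M. M. Ali, Sci. Rep. {\bf 4}, 6165 (2014).
\bibitem{Ban} M. Ban, Phys. Lett. A {\bf 381}, 2313 (2017).
\bibitem{Naikoo} J. Naikoo, S. Banerjee, and R. Srikanth, arXiv:1806.00537.
\bibitem{Gholipour} H. Gholipour, A. Mortezapour, F. Nosrati, and R. Lo Franco, arXiv:1904.00903.
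\bibitem{AliChen} M. M. Ali and P.-W. Chen, {\it Probing nonclassicality under spontaneous decay}, arXiv:1704.02710.
\bibitem{Katznelson} Y. Katznelson, {\it An Introduction to Harmonic Analysis}, 3rd ed. (Cambridge University Press, 2004), Chap. VI.
\bibitem{Shi} T. Shi, D. E. Chang, and J. I. Cirac, Phys. Rev. A {\bf 92}, 053834 (2015); T. Shi, Y.-H. Wu, A. Gonz\'alez-Tudela, and J. I. Cirac, arXiv:1806.02527.
\bibitem{Trivedi} R. Trivedi, K. Fischer, S. Fan, and J. Vu\v{c}kovi\'c, arXiv:2009.06860.
\bibitem{Fritz} T. Fritz, New J. Phys. {\bf 12}, 083055 (2010).
\bibitem{HanKye} K. H. Han and S.-H. Kye, J. Phys. A {\bf 49}, 175303 (2016).
\bibitem{JohnQuang} S. John and T. Quang, Phys. Rev. A {\bf 50}, 1764 (1994).
\bibitem{Garraway} B. M. Garraway, Phys. Rev. A {\bf 55}, 2290 (1997).
\bibitem{Lonigro} D. Lonigro and D. Chru\'sci\'nski, arXiv:2201.12326.
\end{thebibliography}

\end{document}
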